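# Row-wise eigenspace perturbation down to the edge of the noise spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be any symmetric matrix and $E$ a symmetric noise matrix with independent, possibly sparse and heteroskedastic entries. We bound the $\ell_{2\to\infty}$ error of every outlier eigenspace of $A+E$ in terms of its principal angle, with no assumption on eigengaps, rank or condition number. The outlier threshold is optimal, including its leading constant. Under the Davis–Kahan gap condition alone, we prove a row-wise first-order expansion with a second-order remainder. We also remove the condition number from Lei's generic bound for locally dependent noise. The main tool is a row-wise bound on all powers of $E$ that pays a logarithm only once.

## 1. Setting and previous results

Let $M=A+E\in\mathbb R^{n\times n}$, $n\ge3$, with $A$ deterministic and both matrices symmetric. Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_{2,\infty}$ for the largest Euclidean row norm. We often use $\|XY\|_{2,\infty}\le\|X\|_{2,\infty}\|Y\|$.

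Let $U,\hat U\in\mathbb R^{n\times r}$ have orthonormal columns, with $U$ deterministic, $AU=U\Lambda$ and $M\hat U=\hat U\hat\Lambda$ for diagonal $\Lambda,\hat\Lambda$. Put
$$P^\perp=I-UU^T,\qquad \mu=\|U\|_{2,\infty},\qquad \theta=\|P^\perp\hat U\|=\|\sin\Theta(U,\hat U)\|.$$
Let $W=\hat UO$, where $O$ is orthogonal and makes $U^TW$ symmetric positive semidefinite.

In the **gapped setting**, $\Lambda$ and $\hat\Lambda$ consist of the eigenvalues with the same consecutive indices $s+1,\dots,s+r$. We then write $\lambda_*=\min_a|\Lambda_{aa}|$, $\kappa=\|\Lambda\|/\lambda_*$ and
$$\Delta=\min\{\lambda_*,\ \lambda_s(A)-\lambda_{s+1}(A),\ \lambda_{s+r}(A)-\lambda_{s+r+1}(A)\},$$
omitting gaps that do not exist.

### Lei's theorem

Consider the following hypotheses, where $E_k$ is the $k$th row of $E$.

- **(D1)** For each $k$ there is a set $N_k\ni k$ with $|N_k|\le m$ such that $E_k$ is independent of $(E_{il})_{i,l\notin N_k}$.
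- **(D2)** $\|E\|\le\nu$ with probability at least $1-\zeta$.
- **(D3)** For each $k$ and each fixed $V\in\mathbb R^{n\times r}$, $\|E_k^TV\|\le b_\infty\|V\|_{2,\infty}+b_2\|V\|$ with probability at least $1-\zeta/n$.

Lei [1, Theorem 2.3 and Proposition 2.1], improving on Abbe, Fan, Wang and Zhong [2], proves a generic bound. Under these hypotheses it takes the following form. If $\omega_{\rm L}$ is small, then with high probability
$$\min_O\|\hat UO-MU\Lambda^{-1}\|_{2,\infty}\lesssim\omega_{\rm L}\Big(\mu+\frac{\|EU\|_{2,\infty}}{\lambda_*}\Big)+\frac\nu\Delta\Big(\frac{b_2}{\lambda_*}+\xi_{\rm L}\Big).\tag{1}$$
Here $\bar\kappa=\min(\kappa,2r)$,
$$\omega_{\rm L}\ge\frac{\bar\kappa m(\nu+b_\infty+b_2)}\Delta,\qquad \xi_{\rm L}=\min\{\xi_1,\sqrt{\bar\kappa}\,\xi_2,\bar\kappa\xi_3\}.$$
The three quantities are $\xi_1=\|A\|_{2,\infty}/\lambda_*$, $\xi_2=(\|A\|_{\max}/\lambda_*)^{1/2}$ (allowed only if $A\succeq0$), and $\xi_3=\|\bar U\|_{2,\infty}$, where $\bar U$ is an orthonormal basis of the range of $A$.

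For random graphs with maximal expected degree $d$, the condition becomes $\Delta\gtrsim\bar\kappa(\sqrt d+R/\log R)$ with $R=r+\log n$ [1, Theorem 3.4].

### Later work

Most later results assume that $A$ has low rank.

- The leave-one-out bounds of [3, 4] need a signal that exceeds the noise norm by a logarithmic factor.
- Wang [5] gives refined bounds for i.i.d. Gaussian noise.
- Bhardwaj and Vu [6] bound the entrywise error of one eigenvector in terms of its $\ell_2$ error. They allow small gaps, at the cost of condition-number and logarithmic factors.
- Tran and Vu [7] obtain entrywise matrix completion without spectral assumptions, at polylogarithmic sampling density.
- Liu, Wang and Wang [8] treat sparse heterogeneous noise, allow gaps below $\|E\|$, and identify a deterministic second-order bias. Their row-adaptive bounds need a signal that exceeds the noise scale by $\sqrt{\operatorname{rank}(A)\log n}$, and they lose powers of the rank.

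Tang and Cape [9] treat high-rank random graphs under eigengap conditions.

## 2. New results

**Assumption (N).** The entries $E_{il}$, $i\le l$, are independent and centered. There are $\sigma_{il}=\sigma_{li}\le B$ with
$$|\mathbb EE_{il}^m|\le\sigma_{il}^2(B\sqrt m)^{m-2}\qquad(m\ge2).$$
This holds with $\sigma_{il}^2=\operatorname{Var}E_{il}$ if $|E_{il}|\le B$. It also covers Gaussian and sparsified sub-Gaussian entries.

Fix $\varepsilon\in(0,1]$ and $L\ge\log n$. Under (N) we put
$$\sigma=\max_{i,l}\sigma_{il},\qquad v^2=\max_i\sum_l\sigma_{il}^2,\qquad \nu=(2+\varepsilon)v+C_\varepsilon B\sqrt L,$$
with $C_\varepsilon$ sufficiently large. Constants in $\lesssim$ depend only on $\varepsilon$.

The rest of the spectrum of $A$ enters through a single number. For a level $\lambda>0$ define
$$\phi(x)=\min(1,|x|/\lambda),\qquad\Phi=\phi(A)P^\perp,\qquad\xi=\|\Phi\|_{2,\infty}\le1 .$$
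If $U$ spans the range of $A$, then $\xi=0$. In the gapped setting we always take $\lambda=\lambda_*/2$. Since $\xi^2\le\max_k(\phi(A)^2)_{kk}$ and $\phi(x)^2\le\min\{x^2/\lambda^2,|x|/\lambda,\mathbf 1_{x\ne0}\}$, we then have
$$\xi\le2\min\{\xi_1,\xi_2,\xi_3\}\le2\xi_{\rm L}.$$

**Theorem 1 (no eigengap).** Assume (N) and fix $\lambda\ge(1+\varepsilon)\nu$. With probability at least $1-2e^{-L}$, the following holds for every $\hat U$ whose eigenvalues all have modulus at least $\lambda$. With $\beta=\theta+\nu/\lambda$,
$$\|W-U\|_{2,\infty}\lesssim\beta(\mu+\xi)+\frac{\sigma\sqrt L+BL(\mu+\beta\xi)}\lambda.\tag2$$
If also $\|\Lambda^{-1}\|\le2/\lambda$, then
$$\|W-MU\Lambda^{-1}\|_{2,\infty}\lesssim\beta\Big(\mu+\xi+\frac{\sigma\sqrt L+BL(\mu+\xi)}\lambda\Big).\tag3$$

Thus any bound on the angle gives a row-wise bound. This includes the small-gap angle bounds of [8].

**Theorem 2 (second-order remainder).** Assume (N), take $\varepsilon=1$, and suppose $\Delta\ge4\nu$ in the gapped setting. Let $u_a$ be the columns of $U$. Let $X$ have columns $(\Lambda_{aa}-A)^{-1}P^\perp Eu_a$, where the inverse is taken on the range of $P^\perp$. With probability at least $1-3e^{-L}$, (2) and (3) hold with $\beta\le4\nu/\Delta$, and
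$$\|W-U-X\|_{2,\infty}\lesssim\frac{\nu^2}{\Delta^2}(\mu+\xi)+\frac\nu\Delta\cdot\frac{\sigma\sqrt L+BL(\mu+\xi)}{\lambda_*},\tag4$$
$$\|X\|_{2,\infty}\lesssim\Big(\frac1{\lambda_*}+\frac\xi\Delta\Big)\big(\sigma\sqrt{r+L}+BL\mu\big).\tag5$$

**Theorem 3 (dependent noise).** In the gapped setting assume only (D1)–(D3). Suppose $\omega=\sqrt m\,(\nu+b_\infty)/\Delta$ is at most a small absolute constant. Then with probability at least $1-2\zeta$,
$$\|W-MU\Lambda^{-1}\|_{2,\infty}\lesssim\omega\Big(\mu+\frac{\|EU\|_{2,\infty}}{\lambda_*}\Big)+\frac\nu\Delta\Big(\frac{b_2}{\lambda_*}+\xi\Big).$$

Theorems 1 and 2 rest on the following estimate.

**Theorem 4 (powers of the noise).** Assume (N), and let $V$ be a deterministic matrix with $n$ rows and any number of columns. With probability at least $1-e^{-L}$ we have $\|E\|\le\nu$,
$$\|E^jV\|_{2,\infty}\lesssim\nu^{j-1}\big(\sigma\sqrt L\,\|V\|+(\nu+BL)\|V\|_{2,\infty}\big)\quad\text{for all }j\ge1,\tag6$$
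and the Bernstein-type bound
$$\|EV\|_{2,\infty}\lesssim\sigma\|V\|_F+\sigma\sqrt L\,\|V\|+BL\|V\|_{2,\infty}.\tag7$$

### What is gained

**The generic bound.** Theorem 3 is (1) with $\bar\kappa m$ replaced by $\sqrt m$ and every other $\bar\kappa$ removed, in both hypothesis and conclusion.

**The threshold.** For random graphs, Theorem 2 needs only $\Delta\gtrsim\sqrt d+\sqrt{\log n}$, whatever the rank and condition number. Theorem 1 needs no gap. Section 7 shows that neither the constant $2$ nor the order $B\sqrt L$ in its threshold can be lowered.

**High-rank signals.** Theorem 2 replaces the term $\xi\nu/\Delta$ by $\xi\nu^2/\Delta^2$, which is optimal (Section 7), plus fluctuation terms. For example, take $\sigma,B\asymp1$, $r=1$, $\mu\asymp n^{-1/2}$, $\lambda_*\asymp\Delta\asymp n$ and $\xi\asymp1$. Then (1) gives an error of order $n^{-1/2}$, the size of the entries of $U$. Theorem 2 gives $\sqrt{\log n}/n$.

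**Low-rank signals.** Let $A\succeq0$ have rank $r$ and let $U$ span its range, with $\mu\asymp\sqrt{r/n}$. Let $M$ be a random graph with edge probabilities $A_{il}\asymp d/n$, where $d\gtrsim\ell:=\log n$.

| Result | Requires $\lambda_*\gtrsim$ | Bound on $(\lambda_*/\mu)\times$ row-wise error |
|---|---|---|
| [1, Cor. 3.5] | $\bar\kappa\big(\sqrt d+\frac{r+\ell}{\log(r+\ell)}\big)$ | at least $\bar\kappa\sqrt d+\sqrt{d\ell/r}+\ell+r$ |
| [3, Thm. 4.2] | $\sqrt{d\ell}$ | $\kappa\sqrt d+\sqrt{d\ell}$ |
| [8, Cor. 1] | $\sqrt{rd\ell}+r\ell$ | $r\sqrt{d\ell}+r^{3/2}\ell$ |
| Theorem 2 | $\sqrt d$ | $\sqrt d+\sqrt{d\ell/r}+\ell$ |

**Powers.** The estimates of [10, 11] lose a factor $(\log n)^{cj}$ at the $j$th power. Those of [7] lose a fixed power of $\log n$ and need polylogarithmic density. Estimate (6) holds at every sparsity and has the optimal leading constant in its base $\nu$.

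**Scope.** We do not treat Lei's Laplacian theorems, or his abstract assumptions beyond their form (D1)–(D3). If $\lambda_*\ll BL$, then (3) carries a factor $BL/\lambda_*$ on $\xi$ that (1) does not; Theorem 3 has no such factor. We do not reproduce the description in [8] of the bias through the variance profile.

## 3. Proof of Theorem 4

We adapt the moment comparison of Bandeira and van Handel [12], with a skewed comparison variable as in [13]. We compare the vector as well as the matrix, and we use a lower moment for each higher power.

We use three standard facts. Here $g$ is a standard Gaussian vector.

- *Gaussian concentration.* If $f$ is $1$-Lipschitz, then $\mathbb P(f(g)>\mathbb Ef(g)+t)\le e^{-t^2/2}$.
- *Maurey–Pisier inequality* [14]. If $f$ is locally Lipschitz and $p\ge2$, then $\|f(g)-\mathbb Ef(g)\|_{L^p}\le C\sqrt p\,\big\||\nabla f(g)|\big\|_{L^p}$.
- *Bai–Yin theorem* [15]. Let $Y$ be a symmetric $N\times N$ matrix whose entries on and above the diagonal are i.i.d. from a fixed law with mean $0$, variance $1$ and finite fourth moment. Then $\|Y\|/\sqrt N\to2$ in probability.

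Put $\alpha=\varepsilon/10$, so that $e^{2\alpha}(2+\alpha)\le2+\varepsilon$. For $w\in\mathbb R^n$ let $s(w)=\max_i(\sum_l\sigma_{il}^2w_l^2)^{1/2}$.

**Lemma 5.** There is $C_1=C_1(\varepsilon)\ge1$ with the following property. Let $p\ge2$ be even, $j\ge1$ and $\rho\ge(2+\alpha)v+C_1B\sqrt{pj}$. Then for every $k$ and every fixed $w$,
$$\|(E^jw)_k\|_{L^p}\lesssim\mathbf 1_{j\ge2}\,\rho^j|w_k|+j\sqrt p\,\rho^{j-1}\big(s(w)+B\sqrt{pj}\,\|w\|_\infty\big).$$

*Proof.* **Step 1: the comparison variable.** For a standard Gaussian $g$ let $\psi=(g_+-\mathbb Eg_+)/\sqrt{\operatorname{Var}g_+}$. It is a $2$-Lipschitz function of $g$, and
$$\psi\ge-1,\qquad\mathbb E\psi=0,\qquad\mathbb E\psi^2=1,\qquad\mathbb E\psi^3=1.64\ldots$$
For $x\ge-1$ and integers $m\ge2$ we have $x^m\ge x^2(1+(m-2)(x-1))$. Hence $\mathbb E\psi^m\ge1$. The Gaussian upper tail of $\psi$ gives $\mathbb E\psi^m\ge(c\sqrt m)^m$ for large $m$. So there is an absolute $c_0\in(0,1]$ with $\mathbb E\psi^m\ge(c_0\sqrt m)^{m-2}$ for all $m\ge2$.

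The lemma is homogeneous, so we rescale to $B=c_0$. Then
$$\sigma_{il}\le1,\qquad|\mathbb EE_{il}^m|\le\sigma_{il}^2\,\mathbb E\psi^m\quad(m\ge1).\tag8$$

**Step 2: the comparison vector.** Write $s=s(w)$ and $b=\|w\|_\infty$. We may assume $b>0$ and, by continuity, $v>0$. Note that $s\le vb$. Put
$$N=\lceil v^2\rceil+pj,\qquad N'=\lceil s^2/b^2\rceil+pj\le N.$$
Define $\tilde w$, indexed by $0,\dots,N$, by
$$\tilde w_0=|w_k|,\qquad\tilde w_l=b\quad(1\le l\le N'),\qquad\tilde w_l=s/v\quad(N'<l\le N).$$
Then $\|\tilde w\|^2\le2s^2+(2pj+3)b^2$, so $\|\tilde w\|\le2(s+\sqrt{pj}\,b)$.

Let $h(a)=\max_i\sum_l\sigma_{il}^2|w_l|^a$. We have $h(0)=v^2$, $h(1)\le vs$, and $h(a)\le s^2b^{a-2}$ for $a\ge2$. Checking these three cases shows that for every set $I$ of at most $pj$ indices,
$$\sum_{l\in\{1,\dots,N\}\setminus I}\tilde w_l^{\,a}\ge h(a)\qquad(a=0,1,2,\dots).\tag9$$

**Step 3: comparison.** Let $Y$ be symmetric, indexed by $0,\dots,N$, with independent copies of $\psi$ on and above the diagonal. We claim that
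$$\mathbb E(E^jw)_k^p\le\mathbb E(Y^j\tilde w)_0^p.\tag{10}$$

Expand the left side over $p$-tuples of walks of length $j$ starting at $k$, with loops allowed. Read the walks in turn and rename their vertices $0,1,\dots,t$ in order of first appearance. Call the result the *shape* of the tuple. Note that $t\le pj$.

Fix a shape. Let $n_e$ be the number of traversals of the undirected edge $e$, and let $a_x$ be the number of walks ending at $x$. For $x\ge1$ let $\pi(x)<x$ be the vertex from which $x$ is first entered. Put $\Psi=\prod_e\mathbb E\psi^{n_e}\ge0$.

Apply (8) to each edge. Keep the factor $\sigma_{il}^2$ on the $t$ distinct edges $\{\pi(x),x\}$, and bound it by $1$ on the others. With $i_0=k$, the shape contributes at most
$$\Psi|w_k|^{a_0}\sum_{i_1,\dots,i_t}\prod_{x=1}^t\sigma^2_{i_{\pi(x)}i_x}|w_{i_x}|^{a_x}\le\Psi|w_k|^{a_0}\prod_{x=1}^th(a_x),$$
where we summed over $i_t,i_{t-1},\dots,i_1$ in this order.

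On the right side of (10), the same shape contributes exactly $\Psi\,\tilde w_0^{a_0}\sum\prod_{x\ge1}\tilde w_{i_x}^{a_x}$, summed over distinct $i_1,\dots,i_t\in\{1,\dots,N\}$. By (9) this is at least $\Psi|w_k|^{a_0}\prod_xh(a_x)$. All terms on the right are nonnegative, so (10) follows.

**Step 4: the comparison model.** The matrix $Y$ is a $3$-Lipschitz function, in Frobenius norm, of independent standard Gaussians. The Bai–Yin theorem and Gaussian concentration give
$$\big\|\|Y\|\big\|_{L^{pj}}\le(2+\alpha)\sqrt{N+1}+C(\alpha)\sqrt{pj}=:\rho_0 .$$
We have $\rho_0\lesssim\sqrt N$, and $\rho_0\le\rho$ if $C_1$ is large.

Let $f=(Y^j\tilde w)_0$. By permutation symmetry, $\mathbb EY^j$ has a common diagonal entry $d_0\ge0$ and a common off-diagonal entry $d_1\ge0$. Its eigenvalue $d_0+Nd_1$ is at most $\mathbb E\|Y\|^j\le\rho_0^j$, and $d_0=0$ if $j=1$. Therefore
$$0\le\mathbb Ef\le d_0|w_k|+d_1\sqrt N\|\tilde w\|\lesssim\mathbf 1_{j\ge2}\,\rho^j|w_k|+\rho^{j-1}\|\tilde w\|.$$
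The gradient of $f$ in the Gaussian variables has norm at most $3j\|Y\|^{j-1}\|\tilde w\|$. By the Maurey–Pisier inequality, $\|f-\mathbb Ef\|_{L^p}\lesssim j\sqrt p\,\rho^{j-1}\|\tilde w\|$. Together with (10), this proves the lemma. ∎

*Proof of Theorem 4.* Let $J=\lceil DL\rceil$, where $D=D(\varepsilon)\ge1/\alpha$ is large. Put $\rho=(2+\alpha)v+C_1B\sqrt{3J}$, and choose $C_\varepsilon$ so that $\nu\ge e^{2\alpha}\rho$.

**The norm and the high powers.** Lemma 5 with $p=2$, $j=J$ and $w=e_l$ gives
$$\mathbb E\|E\|^{2J}\le\sum_{k,l}\mathbb E(E^Je_l)_k^2\le(CnJ\rho^J)^2,$$
with $C$ independent of $D$. For large $D$, Markov's inequality gives $\|E\|\le e^\alpha\rho\le e^{-\alpha}\nu$ outside an event of probability $e^{-L}/2$. Then for $j>J$,
$$\|E^jV\|_{2,\infty}\le e^{-\alpha J}\nu^j\sqrt n\,\|V\|_{2,\infty}\le\nu^j\|V\|_{2,\infty}.$$

**Low powers applied to a vector.** Fix $k$ and $j\le J$. Let $p$ be the least even integer with $pj\ge J$, so that $pj\le3J$. A random variable exceeds $e^{\alpha j}$ times its $L^p$ norm in modulus with probability at most $e^{-\alpha J}$. Also $je^{\alpha j}\rho^{j-1}\lesssim\nu^{j-1}$. So for each fixed $w$, with probability at least $1-e^{-\alpha J}$,
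$$|(E^jw)_k|\le C_2\nu^{j-1}\big(\sqrt L\,s(w)+(\mathbf 1_{j\ge2}\nu+BL)\|w\|_\infty\big),\tag{11}$$
where $C_2=C_2(\varepsilon)$.

**From vectors to matrices.** Let $g$ be a standard Gaussian vector independent of $E$, and let $s_V=\min(\sigma\|V\|_F,v\|V\|_{2,\infty})$. Let $\mathcal G$ be the set of $g$ satisfying
$$\|Vg\|_\infty\le4\sqrt L\,\|V\|_{2,\infty},\qquad s(Vg)\le s_V+4\sigma\sqrt L\,\|V\|.$$
Each of the $n$ seminorms defining $s(Vg)$ has mean at most $s_V$ and is $\sigma\|V\|$-Lipschitz in $g$. Hence $\mathbb P(g\notin\mathcal G)\le3ne^{-8L}\le e^{-2L}/2$.

Put $x=V^TE^je_k$ and
$$\tau_j=4C_2\nu^{j-1}\big(s_V+\sigma\sqrt L\|V\|+(\mathbf 1_{j\ge2}\nu+BL)\|V\|_{2,\infty}\big).$$
Consider the event that $g\in\mathcal G$ and $|\langle x,g\rangle|>\sqrt L\,\tau_j$. Conditioning on $g$ and applying (11) to $w=Vg$ shows that its probability is at most $e^{-\alpha J}$.

On the other hand, a standard Gaussian exceeds $\sqrt L$ in modulus with probability at least $e^{-2L}$. So, conditionally on any $E$ with $\|x\|>\tau_j$, the event has probability at least $e^{-2L}/2$. It follows that
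$$\mathbb P(\|x\|>\tau_j)\le2e^{2L-\alpha J}.$$
A union bound over $k\le n$ and $j\le J$ costs at most $e^{-L}/2$ for large $D$. The two bounds on $s_V$ give (6) and (7). ∎

**Remark 6.** The norm bound and (6) also hold for $E+D_0$, where $D_0$ is deterministic and diagonal with $\|D_0\|\le B$. Indeed, after rescaling, the $m$th moment of a diagonal entry is at most $\mathbb E(1+\psi)^m$ in modulus, and loops are never among the edges $\{\pi(x),x\}$. So the same proof works with $Y+I$ in place of $Y$ and with $\mathbf 1_{j\ge2}$ replaced by $1$.

## 4. Proofs of Theorems 1 and 2

Put $H=U^TW$ and $K=W^TMW$. Then $MW=WK$. Since $0\preceq H\preceq I$ and $I-H^2=W^TP^\perp W$, we have $\|I-H\|\le\theta^2$.

The next lemma is deterministic. It replaces the contour integrals and the eigenvalue partition of [1], and it is the reason no condition number appears.

**Lemma 7.**

(a) If $Z=P^\perp Z$, then $AZ=\Phi T$ for some $T$ with $\|T\|\le\lambda\|Z\|+\|AZ\|$.

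(b) Suppose $\|E\|\le\nu$ and $\|K^{-1}\|\le1/\lambda$, and let $\beta=\theta+\nu/\lambda$. Then
$$W=U+US+\Phi T+EWK^{-1},\tag{12}$$
where $S=H-I-U^TEWK^{-1}$, $\Phi T=AP^\perp WK^{-1}$, $\|S\|\le\beta$ and $\|T\|\le2\beta$.

(c) If in addition $\|\Lambda^{-1}\|\le2/\lambda$, then $\|K^{-1}-\Lambda^{-1}\|\le3\beta/\lambda$.

*Proof.* (a) The projection $P^\perp$ commutes with $A$. Take
$$T=\lambda\operatorname{sgn}(A)\mathbf 1_{|A|\le\lambda}Z+\mathbf 1_{|A|>\lambda}AZ.$$

(b) We have $AWK^{-1}=W-EWK^{-1}$. The projection of this matrix onto the span of $U$ is $U(I+S)$. The remaining part is $AZ$ with $Z=P^\perp WK^{-1}$. Here $\lambda\|Z\|\le\theta$ and $\|AZ\|=\|P^\perp(W-EWK^{-1})\|\le\beta$. Apply (a).

(c) From $HK-\Lambda H=U^TEW$ we get $\Lambda^{-1}H-HK^{-1}=\Lambda^{-1}U^TEWK^{-1}$. This has norm at most $2\nu/\lambda^2$. Replacing $H$ by $I$ on the left costs at most $3\theta^2/\lambda$. ∎

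*Proof of Theorem 1.* Apply Theorem 4 to $V=U$ and $V=\Phi$, both of norm at most $1$. With $\eta(x)=\sigma\sqrt L+(\nu+BL)x$, we get $\|E\|\le\nu$ and
$$\|E^jU\|_{2,\infty}\lesssim\nu^{j-1}\eta(\mu),\qquad\|E^j\Phi\|_{2,\infty}\lesssim\nu^{j-1}\eta(\xi)\qquad(j\ge1).$$
This event does not depend on the choice of $\hat U$. Iterating (12) gives a Neumann series, as in [11, 16]:
$$W=\sum_{j\ge0}E^j(U+US+\Phi T)K^{-j}.$$
The random matrices $S,T,K$ all multiply from the right, so only their operator norms matter. Since $\nu/\lambda\le1/(1+\varepsilon)$ and $\beta\le2$,
$$\|W-U\|_{2,\infty}\lesssim\beta(\mu+\xi)+\big(\eta(\mu)+\beta\eta(\xi)\big)/\lambda.$$
This gives (2).

Next write
$$W=U+EU\Lambda^{-1}+US+\Phi T+\mathcal R,\tag{13}$$
where
$$\mathcal R=EU(K^{-1}-\Lambda^{-1})+E(US+\Phi T)K^{-1}+\sum_{j\ge2}E^j(U+US+\Phi T)K^{-j}.$$
Lemma 7 and $\nu/\lambda\le\beta$ give
$$\|\mathcal R\|_{2,\infty}\lesssim\beta\,\eta(\mu+\xi)/\lambda.\tag{14}$$
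Since $MU\Lambda^{-1}=U+EU\Lambda^{-1}$, (3) follows. ∎

We now use the Sylvester bound of Davis and Kahan [17]. Let $F_1,F_2$ be symmetric. Suppose the spectrum of $F_1$ lies in an interval, and the spectrum of $F_2$ is at distance at least $\gamma$ from that interval. Then
$$\|Z\|\le\|ZF_1-F_2Z\|/\gamma\quad\text{for all }Z.\tag{15}$$

Consider the gapped setting with $\|E\|\le\nu$ and $\delta:=\nu/\Delta\le1/4$. Weyl's inequality gives $\|K^{-1}\|\le1/\lambda$, where $\lambda=\lambda_*/2\ge2\nu$. The matrix $Z=P^\perp W$ satisfies $ZK-AZ=P^\perp EW$. So (15), with $A$ restricted to the range of $P^\perp$, gives
$$\theta\le\frac{\nu}{\Delta-\nu}\le\frac43\delta,\qquad\beta\le4\delta,\qquad\|H^{-1}\|\le2.\tag{16}$$

*Proof of Theorem 2.* By the preceding paragraph, Theorem 1 applies with $\beta\le4\delta$. We work on its event.

**An operator-norm estimate.** The matrix $X$ solves $X\Lambda-AX=P^\perp EU$, so $\|X\|\le\delta$ by (15).

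Let $G=P^\perp WH^{-1}$. Then $\|G\|\lesssim\delta$ and $M(U+G)=(U+G)HKH^{-1}$. Multiplying this identity by $U^T$ gives $HKH^{-1}=\Lambda+U^TE(U+G)$. Multiplying it instead by $P^\perp$ and subtracting the equation for $X$ gives
$$(G-X)\Lambda-A(G-X)=P^\perp EG-GU^TE(U+G).$$
By (15), $\|G-X\|\lesssim\delta^2$. Since $P^\perp W=GH$,
$$\|P^\perp W-X\|\lesssim\delta^2.\tag{17}$$

**Proof of (4).** Put $F=WK^{-1}-U\Lambda^{-1}$ and $Z'=P^\perp WK^{-1}-X\Lambda^{-1}$. Since $\|W-U\|\le\theta+\theta^2$, Lemma 7(c) gives $\|F\|\lesssim\delta/\lambda$. Subtracting $X=P^\perp EU\Lambda^{-1}+AX\Lambda^{-1}$ from (13) yields
$$W-U-X=\mathcal R+U(H-I-U^TEF)+AZ'.$$
The middle term has row norms $\lesssim\mu\delta^2$. For the last term, note that
$$Z'=(P^\perp W-X)K^{-1}+X(K^{-1}-\Lambda^{-1}),\qquad AZ'=(P^\perp W-X)-P^\perp EF.$$
By (17), $\lambda\|Z'\|+\|AZ'\|\lesssim\delta^2$. Lemma 7(a) then gives $\|AZ'\|_{2,\infty}\lesssim\xi\delta^2$. With (14), this proves (4).

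**Proof of (5).** Row $k$ of $X$ is $(y_a^TEu_a)_{a\le r}$, where $y_a=(\Lambda_{aa}-A)^{-1}P^\perp e_k$. Every eigenvalue $x$ of $A$ on the range of $P^\perp$ satisfies
$$|\Lambda_{aa}-x|^{-1}\le1/\lambda+\phi(x)/\Delta,$$
as one sees by treating $|x|\le\lambda$ and $|x|>\lambda$ separately. Hence $\|y_a\|\le\gamma:=1/\lambda+\xi/\Delta$.

Write this row as $\sum_{i\le l}E_{il}V_{(il)}$. Here $V_{(il),a}=y_a(i)u_a(l)+y_a(l)u_a(i)$, halved when $i=l$. Then $\|V\|_{2,\infty}\le2\gamma\mu$. By orthonormality of the $u_a$,
$$\|Vz\|\le2\Big\|\sum_az_ay_au_a^T\Big\|_F\le2\gamma\|z\|.$$
So $\|V\|\le2\gamma$ and $\|V\|_F\le2\gamma\sqrt r$.

Form the symmetric matrix of order $n(n+1)/2$ whose first row and column list the $E_{il}$ and whose other entries vanish. Apply (7) to it, with $2L$ in place of $L$. A union bound over $k$ gives (5) with probability at least $1-e^{-L}$. ∎

## 5. Proof of Theorem 3

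We combine Lemma 7 with the leave-one-out method of [2, 3]. Work on the event $\|E\|\le\nu$. Since $\delta\le\omega$ is small, (16) holds. Put
$$x=\frac{\|E(W-U)\|_{2,\infty}}\lambda,\quad x_0=\frac{\|EU\|_{2,\infty}}\lambda,\quad y=\|W-U\|_{2,\infty},\quad\mathcal D=\|W-MU\Lambda^{-1}\|_{2,\infty}.$$
By (12),
$$W-MU\Lambda^{-1}=US+\Phi T+EU(K^{-1}-\Lambda^{-1})+E(W-U)K^{-1}.$$
Therefore
$$\mathcal D\lesssim\delta(\mu+\xi+x_0)+x,\qquad y\le\mathcal D+x_0.\tag{18}$$

Fix $k$, and let $Q$ be the coordinate projection onto the complement of $N_k$. Let $P_k$ be the spectral projection of $A+QEQ$ for the indices $s+1,\dots,s+r$, chosen as a measurable function of $QEQ$. By Weyl's inequality, (15), and $E-QEQ=(I-Q)E+QE(I-Q)$,
$$\|P_k-WW^T\|\le\frac2\Delta\|(E-QEQ)W\|\le\frac{2\sqrt m}\Delta\big(\lambda(x+x_0)+\nu(\mu+y)\big)=:z.$$

By (D1), the matrix $V_k=P_kU-U$ is independent of $E_k$. So, outside an event of probability $\zeta$, the inequality in (D3) holds for $V_k$ for every $k$. We also have
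$$\|V_k\|\le2\delta,\qquad\|V_k-(WH-U)\|\le z,\qquad WH-U=(W-U)H+U(H-I).$$
The first of these is (16) applied to $QEQ$. Consequently
$$\|E(WH-U)\|_{2,\infty}\le\nu z+b_\infty(y+\mu+z)+2b_2\delta .$$
Using $\|H^{-1}\|\le2$ and $\|H-I\|\lesssim\delta^2$, we obtain
$$x\lesssim\omega(x+x_0+\mu+y)+\delta b_2/\lambda.$$
For small $\omega$, the term $\omega x$ is absorbed on the left. Substituting into (18) gives
$$\mathcal D\lesssim\omega(\mu+x_0+\mathcal D)+\delta(\xi+b_2/\lambda).$$
Absorbing $\omega\mathcal D$ completes the proof. ∎

## 6. Spectral truncation without spectral assumptions

**Corollary 8.** Assume (N) with $\varepsilon=1$. Let $V$ be an orthonormal basis of the range of $A$, let $\bar\mu\ge\|V\|_{2,\infty}$, and put $\eta=\sigma\sqrt L+(\nu+BL)\bar\mu$. With probability at least $1-e^{-L}$, for every $\tau\ge2\nu$ the truncation $\hat A=M\mathbf 1_{|M|\ge\tau}$ satisfies
$$\|\hat A-A\|_{2,\infty}\lesssim\tau\bar\mu+\eta,\qquad\|\hat A-A\|_{\max}\lesssim\tau\bar\mu^2+\eta^2/\tau.$$

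*Proof.* Write $\hat A=\hat U\hat\Lambda\hat U^T$ and $\Pi=VV^T$. The matrix $A\hat U\hat\Lambda^{-1}=\hat U-E\hat U\hat\Lambda^{-1}$ equals $VT$ with $\|T\|\le3/2$. Hence $\hat U=\sum_{j\ge0}E^jVT\hat\Lambda^{-j}$, and (6) gives $\|E\hat U\|_{2,\infty}\lesssim\eta$.

So $F=(I-\Pi)\hat U\hat\Lambda=(I-\Pi)E\hat U$ satisfies $\|F\|_{2,\infty}\lesssim\eta$. Also $\|\hat A-A\|\le\tau+\nu$. Both claims now follow from
$$\hat A-A=\Pi(\hat A-A)+F\hat U^T=\Pi(\hat A-A)\Pi+F\hat U^T\Pi+\Pi\hat UF^T+F\hat\Lambda^{-1}F^T$$
and $2\bar\mu\eta\le\tau\bar\mu^2+\eta^2/\tau$. ∎

**Hidden partitions.** Consider any stochastic block model with smallest class size $n_0$ and edge variances at most $\sigma^2$. Let $A$ be its block-constant probability matrix; Remark 6 handles the absence of loops. Suppose rows of $A$ from different classes are at distance at least
$$\Gamma\ge C\big(\sigma\sqrt{n/n_0}+\sigma\sqrt{\log n}+n_0^{-1/2}\log n\big).$$
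Take $\bar\mu=n_0^{-1/2}$, $\tau=2\nu$ and $L=2\log n$. With probability at least $1-n^{-2}$, each row of $\hat A$ is within $\Gamma/5$ of the true row. Clustering by distances then recovers the partition exactly.

Vu [18] proved recovery by an algorithm with sample splitting when $n_0\gtrsim\log n$ and $\Gamma\gtrsim\sigma\sqrt{n/n_0}+\sqrt{\log n}$. These two conditions imply ours. Mao and Zhang [19] analysed the unsplit algorithm in the symmetric model. Here the model is arbitrary and there is no splitting, though we truncate by eigenvalue size rather than by rank.

**Noisy completion.** Let $\|A\|_{\max}\le a$ and $h=n\bar\mu^2$. Observe each entry on or above the diagonal independently with probability $q$, with independent centered noise bounded by $a$, and rescale by $1/q$. Then (N) holds with $\sigma=2a/\sqrt q$ and $B=3a/q$. Taking $\tau=2\eta/\bar\mu$ gives, with high probability,
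$$\|\hat A-A\|_{\max}\lesssim a\Big(\sqrt{\frac{h(h+\log n)}{nq}}+\frac{h\log n}{nq}\Big).$$
For bounded $h$, one truncated eigendecomposition therefore reaches any fixed entrywise accuracy, relative to $a$, from $O(n\log n)$ samples. No assumption on the eigenvalues is needed. The corresponding result in [7] needs a higher power of $\log n$.

## 7. Sharpness

Throughout this section $L=\log n$ and $B=1$.

**The constant 2 in Theorem 1.** Fix $h\ge2$. On half of the coordinates, let $E$ be the adjacency matrix of the complete $d$-ary tree of depth $h$, with independent random signs on the edges. Let $E$ vanish elsewhere, so that $v=\sqrt{d+1}$. Let $U=u$ be the flat unit vector on the other half, and let $A=v\,uu^T$.

The signs can be removed by a diagonal conjugation. On radial vectors, the tree acts as $\sqrt d$ times a path on $h+1$ vertices. So $M$ has the eigenvalue $\lambda=2\sqrt d\cos(\pi/(h+2))$, and the root entry of its unit eigenvector has modulus $c_h>0$ independent of $d$.

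As $d\to\infty$, we have $B\sqrt L=o(v)$ and the right side of (2) tends to $0$. The left side is at least $c_h$. Since $h$ is arbitrary, no constant below $2$ is possible.

**The term $B\sqrt L$.** Replace the tree by disjoint stars with $m=\lfloor\log n/(2\log(1/q))\rfloor$ leaves each. Give each edge the value $\pm1$ with probability $q/2$ each, and $0$ otherwise. Let $q\to0$ slowly.

Since $q^m\ge n^{-1/2}$, with probability tending to one some star has all its edges. That star gives the eigenvalue $\lambda=\sqrt m=v/\sqrt q$, with an eigenvector entry $1/\sqrt2$. The right side of (2) is $O(\sqrt{q\log(1/q)})+o(1)$, which tends to $0$. As $q$ may tend to $0$ arbitrarily slowly, no threshold of the form $Cv+o(\sqrt{\log n})$ suffices.

**The term $\xi\nu^2/\Delta^2$ in Theorem 2.** This example uses the bias mechanism of [8]. Let $n=2N+1$. Let $f_1,f_2$ be the flat unit vectors on two disjoint blocks of size $N$ that avoid coordinate $1$. Let $E$ be a symmetric random sign matrix on the first block and zero elsewhere, so that $v=\sqrt N$. Fix $t\in(0,1/2]$ and a large constant $D$, and put
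$$u=\frac{f_1+f_2}{\sqrt2},\qquad y=te_1+\sqrt{1-t^2}\,\frac{f_1-f_2}{\sqrt2},\qquad A=Dv\big(uu^T+\tfrac12yy^T\big).$$
For $U=u$ and large $n$ we have $\xi=t$ and $\Delta=Dv/2$.

The top eigenpair $(\hat\lambda,w)$ of $M$, with $u^Tw\ge0$, satisfies
$$\hat\lambda w_1=\Delta t\,y^Tw,\qquad(\hat\lambda-\Delta)\,y^Tw=y^TEw.$$
With high probability $\hat\lambda=Dv+O(v)$ and $w=\sum_{j\ge0}(E/\hat\lambda)^jz$. Here $z=Aw/\hat\lambda$ lies in the span of $u$ and $y$, and $\|z-u\|=O(1/D)$ by (16).

Chebyshev's inequality gives $f_1^TEf_1=o(v)$ and $\|Ef_1\|^2=(1+o(1))v^2$ in probability. Hence
$$y^TEw=\frac{\sqrt{1-t^2}}{2}\cdot\frac vD+O(v/D^2)+o(v).$$
It follows that $|w_1-u_1|\asymp t/D^2\asymp\xi\nu^2/\Delta^2$. All other terms on the right sides of (4) and (5) tend to $0$, so this term cannot be improved.

## References

1. L. Lei, Unified $\ell_{2\to\infty}$ eigenspace perturbation theory for symmetric random matrices, arXiv:1909.04798.
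2. E. Abbe, J. Fan, K. Wang, Y. Zhong, Entrywise eigenvector analysis of random matrices with low expected rank, *Ann. Statist.* 48 (2020).
3. Y. Chen, Y. Chi, J. Fan, C. Ma, Spectral methods for data science: a statistical perspective, arXiv:2012.08496.
4. Y. Yan, Y. Chen, J. Fan, Inference for heteroskedastic PCA with missing data, arXiv:2107.12365.
5. K. Wang, Analysis of singular subspaces under random perturbations, arXiv:2403.09170.
6. A. Bhardwaj, V. Vu, Matrix perturbation: Davis–Kahan in the infinity norm, arXiv:2304.00328.
7. B. Tran, V. Vu, Fast exact recovery of noisy matrix from few entries: the infinity norm approach, arXiv:2501.19224.
8. F. Liu, K. Wang, W. Wang, Geometric bias in eigenspace perturbation under random heterogeneous noise, arXiv:2606.11263.
9. M. Tang, J. Cape, Eigenvector fluctuations and limit results for random graphs with infinite rank kernels, arXiv:2501.15725.
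10. L. Erdős, A. Knowles, H.-T. Yau, J. Yin, Spectral statistics of Erdős–Rényi graphs I, *Ann. Probab.* 41 (2013).
11. J. Eldridge, M. Belkin, Y. Wang, Unperturbed: spectral analysis beyond Davis–Kahan, arXiv:1706.06516.
12. A. Bandeira, R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, *Ann. Probab.* 44 (2016).
13. R. Latała, R. van Handel, P. Youssef, The dimension-free structure of nonhomogeneous random matrices, *Invent. Math.* 214 (2018).
14. G. Pisier, Probabilistic methods in the geometry of Banach spaces, *Lecture Notes in Math.* 1206 (1986).
15. Z. D. Bai, Y. Q. Yin, Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix, *Ann. Probab.* 16 (1988).
16. J. Cape, M. Tang, C. Priebe, Signal-plus-noise matrix models: eigenvector deviations and fluctuations, *Biometrika* 106 (2019).
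17. C. Davis, W. Kahan, The rotation of eigenvectors by a perturbation III, *SIAM J. Numer. Anal.* 7 (1970).
18. V. Vu, A simple SVD algorithm for finding hidden partitions, arXiv:1404.3918.
19. X. Mao, J. Zhang, On the power of SVD in the stochastic block model, arXiv:2309.15322.
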